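# Nonlocality effects on color spin locking for arbitrary form factors

Claude

*Autonomous unpublished manuscript*

## Abstract

We study single-flavor spin-one pairing in a chiral quark model with an instantaneous separable interaction, without selecting a form factor. Numerical work with Lorentzian form factors has indicated that smoothing the Nambu–Jona-Lasinio (NJL) cutoff lowers both the critical chemical potential and the smallest gap of the color spin locking (CSL) phase, linearly in the smoothness. We obtain three analytical results at finite current quark mass. (i) Among all form factors with the same vacuum fit, and with the quark energy minimal at rest, the sharp cutoff gives strictly the lowest pressure of chirally restored matter, and hence its latest onset. (ii) For weak pairing, CSL is the unique minimum among all complex $3\times3$ order parameters, for every quark mass and every temperature below $T_c$. (iii) The response to a narrow smoothing of any shape is an explicit integral. It reproduces the fitted slopes of the critical chemical potential, gives smaller initial slopes for the gap than the fitted ones, and shows that some smoothings increase the gap.

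## I. Introduction

Unpaired quarks would cool a compact star rapidly through the direct Urca process [1]. Cooling simulations therefore favor pairing patterns that gap every quark mode, with a smallest gap of about 10–100 keV [2]. The spin-one CSL phase [3,4] is a natural candidate. It pairs each flavor separately, and in the NJL model its lowest mode has a gap $E_{1,\min}$ proportional to the dynamical quark mass [5].

The predictions depend on how the interaction falls off with momentum. Aguilera, Blaschke, Grigorian and Scoccola [6] examined this in a separable model [7] with form factors $g=[1+(p/\Lambda)^{2\alpha}]^{-1}$, all fitted to the same vacuum data [8]. They summarized their numerical solutions by

$$
\mu_c\approx(1-\xi'/\alpha)\,\mu_c^{\rm NJL},\qquad 
E_{1,\min}\approx(1-\xi/\alpha)\,E_{1,\min}^{\rm NJL},\tag{1}
$$

where each gap is taken at the critical chemical potential $\mu_c$ of its own model. For constituent masses of 330 and 400 MeV they found $\xi'=0.13,\,0.17$ and $\xi=1.8,\,1.6$. Form factor effects have since been studied in instantaneous [9] and covariant [10] models. To our knowledge, Eq. (1) has not been derived, nor has either trend been established for general form factors.

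The CSL structure is itself an ansatz in Refs. [5,6]. Schmitt [4] showed that it is favored over the polar, planar and A phases, and Wu, Hou and Ren [11] extended this comparison of four states to massive quarks. Brauner [12] minimized over all order parameters and showed that such comparisons can miss the ground state. His Ginzburg–Landau analysis, however, applies only near $T_c$.

In this paper we replace the observed lowering of the onset by an inequality for a general class of form factors, and we prove that CSL is the global minimum down to $T=0$. We then derive the coefficients in Eq. (1) and their counterparts for any other shape of the cutoff.

## II. Nonlocal chiral quark model for spin-one pairing

We use the mean field model of Ref. [6] with a general homogeneous order parameter. The flavors decouple, and each contributes

$$
\Omega=\frac{\phi^2}{8G}+\frac{{\rm Tr}\,\Delta^\dagger\Delta}{8H_v}
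-\frac T2\sum_n\int\!\frac{d^3p}{(2\pi)^3}\,{\rm Tr}\ln\frac{S^{-1}}{T},\tag{2}
$$

$$
S^{-1}=\begin{pmatrix}\not p+\mu\gamma^0-\mathcal M^*&g\hat\Delta\\-g\hat\Delta^\dagger&\not p-\mu\gamma^0-\mathcal M^*\end{pmatrix},\qquad 
\hat\Delta=\sum_{A,i}\Delta_{Ai}J_A\gamma^i .
$$

Here $\mathcal M^*(p)=m+\phi g(p)$, the color matrices are $(J_A)_{bc}=-i\epsilon_{Abc}$, and $\Delta$ is any complex $3\times3$ matrix. The CSL states are those with $\Delta^\dagger\Delta\propto\mathbb 1$. We abbreviate

$$
\varepsilon=\sqrt{p^2+\mathcal M^{*2}},\qquad \sigma=m+\phi,\qquad \kappa=\frac{\pi^2}{12G},\qquad \eta=\frac{H_v}{G}.
$$

The gaps of interest are at most a few percent of $\mu$, so we work to leading order in $\Delta/\mu$ and $T/\mu$. The mass and $\mu_c$ then follow from the unpaired potential at $T=0$. This is $3\omega/\pi^2$, with

$$
\omega(\sigma,\mu)=\frac\kappa2\phi^2-\int dp\,p^2\left[\varepsilon+(\mu-\varepsilon)_+\right]+{\rm const}.\tag{3}
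$$

Here $x_+=\max(x,0)$, and the constant makes $\omega$ vanish in the vacuum.

For the pairing we assume a single Fermi momentum $p_F$, near which $g$ is smooth, with $g_F=g(p_F)>0$ and $v_F=\varepsilon'(p_F)>0$. Put $r=\mathcal M^*(p_F)/\mu\in[0,1]$, and choose a shell $|\varepsilon-\mu|<\delta$ with $\Delta,T\ll\delta\ll\mu$.

Inside the shell, the vertex $\gamma^0\gamma^i$ connects positive-energy spinors of the upper Nambu–Gorkov block to negative-energy spinors of the lower one. The Foldy–Wouthuysen rotation leaves its transverse components unchanged and multiplies the off-diagonal part of its longitudinal component by $r$. The gap matrix in color and spin is therefore

$$
X(\hat p)=\sum_{A,j}D_{Aj}\,J_A\otimes\sigma_j,\qquad D=g_F\Delta K,\qquad K=\mathbb 1-(1-r)\hat p\hat p^{T},\tag{4}
$$

with Pauli matrices $\sigma_j$. All other states can be treated to second order in $\Delta$. By color and rotational symmetry they contribute a multiple of ${\rm Tr}\,\Delta^\dagger\Delta$. Hence

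$$
\Omega-\Omega|_{\Delta=0}=C\,{\rm Tr}\,\Delta^\dagger\Delta-\frac{p_F^2}{4\pi^2v_F}\,T\sum_n\int_{\mu-\delta}^{\mu+\delta}\! d\varepsilon\,\Big\langle\ln\det\Big(1+\frac{X^\dagger X}{z}\Big)\Big\rangle ,\tag{5}
$$

where $z=(2n+1)^2\pi^2T^2+(\varepsilon-\mu)^2$, the brackets average over $\hat p$, and $C$ is independent of $\Delta$.

## III. Model calculations

### A. Form factors and their parameters

Let $\phi_0$ be the vacuum value of $\phi$, and define

$$
M=m+\phi_0,\quad \mathcal M=m+\phi_0g,\quad E=\sqrt{p^2+\mathcal M^2},\quad q=\frac{m_\pi^2}{4},\quad y=\frac{E^2}{E^2-q}.
$$

As in Ref. [6], every model is fitted to the same $M$, $m_\pi$ and $f_\pi$. The vacuum gap equation, the pion pole condition and the decay constant are [8]

$$
\kappa\phi_0=\int dp\,\frac{p^2g\mathcal M}{E},\qquad 
\kappa=\int dp\,\frac{p^2g^2y}{E},\qquad 
\frac{2\pi^2}{3}f_\pi^2=\frac{I_1^2}{I_2},\tag{6}
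$$

$$
I_1=\int dp\,\frac{p^2g\mathcal My}{E^3},\qquad I_2=\int dp\,\frac{p^2g^2y^2}{E^3}.
$$

We call $g$ *admissible* if $0\le g\le g(0)=1$, $\int dp\,pg<\infty$, and $E(p)\ge M$ for all $p$. The last condition says that a vacuum quark has its lowest energy at rest. Neither monotonicity nor closeness to a step is required.

All Lorentzian and Gaussian models of Ref. [6] are admissible. They have $1-g\le p^2/\Lambda^2$ and $\Lambda^2\ge2M^2$, so $M^2-\mathcal M^2\le2M^2(1-g)\le p^2$.

We assume $M\ge2m_\pi$. Then

$$
1\le y\le1+\beta,\qquad \beta\equiv\frac{q}{M^2-q}\le\frac1{15}.\tag{7}
$$

The first two equations in (6) give $m\int p^2g/E=\phi_0\int p^2g^2(y-1)/E$. Hence $m\le\beta\phi_0$, which is equivalent to $m\le q/M$. This is below 14 MeV for the fits considered here.

### B. Quark mass and critical chemical potential

From now on $\Lambda$ denotes the cutoff of the NJL model with the given $M$, $m_\pi$ and $f_\pi$.

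**Result 1.** *Let $g$ be admissible and differ from $\theta(\Lambda-p)$ on a set of nonzero measure. For $\mu<\Lambda$ and $m\le\sigma\le M/2$,*

$$
\omega_g(\sigma,\mu)<\omega_{\rm NJL}(\sigma,\mu).\tag{8}
$$

The difficulty is that $G$ and $m$ change with $g$. We first eliminate $G$, and then compare the two models at each momentum with a Lagrange multiplier for $f_\pi$. The second step adapts the bathtub principle [13].

*Elimination of the coupling.* Put $d=M-\sigma$, so that $\mathcal M^*=\mathcal M-dg$. Equation (3) becomes $\omega=U-\int p^2(\mu-\varepsilon)_+$, where

$$
U=\frac{\kappa d^2}{2}-\kappa\phi_0d+\int dp\,p^2(E-\varepsilon).
$$

Insert the pole condition in the first term and the gap equation in the second. Since $d^2g^2-2dg\mathcal M=\varepsilon^2-E^2$, we obtain the exact identity

$$
U=\int dp\,p^2\left[\frac{(E-\varepsilon)^2}{2E}+\frac{d^2g^2qy}{2E^3}\right]=\frac{d^2}2\int dp\;b(p,g),\tag{9}
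$$

$$
b=\frac{p^2g^2}{E^3}(A+qy),\qquad A=\left(\frac{\mathcal M+\mathcal M^*}{1+\varepsilon/E}\right)^2 .
$$

*The decay constant.* Let $I_0=\int p^2g^2y/E^3$, and let $\zeta\in[(1+\beta)^{-1},1]$ be the NJL value of $I_0/I_2$. Since $\mathcal M\ge Mg$,

$$
\frac{2\pi^2f_\pi^2}{3M^2}\ge\frac{I_0^2}{I_2}\ge2\zeta I_0-\zeta^2I_2=\int dp\;c(p,g),\tag{10}
$$

$$
c=\frac{p^2g^2}{E^3}\chi,\qquad\chi=1-(1-\zeta y)^2\ge1-\beta^2 .
$$

Both inequalities in (10) are equalities for the NJL model. The functions $b$ and $c$ vanish at $g=0$ and do not depend on $m$ at $g=1$. Their values at these two endpoints are thus common to both models.

*Monotonicity.* Define $R=b/c=(A+qy)/\chi$. At fixed $p$, $m$ and $d$, raise $g$ from its actual value to 1. The condition $E\ge M$ is preserved along the way. A prime will denote the derivative with respect to $\mathcal M$ along this path.

Because $0\le\phi\le\phi_0$,

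$$
\partial_g\ln\varepsilon=\frac{\mathcal M^{*2}}{\varepsilon^2}\frac{\phi}{\mathcal M^*}\le\frac{\mathcal M^2}{E^2}\frac{\phi_0}{\mathcal M}=\partial_g\ln E,
$$

so $\varepsilon/E$ does not increase. Also $[\ln(\mathcal M+\mathcal M^*)]'\ge1/(\mathcal M+m)$ and $\mathcal M^*/\varepsilon\le\mathcal M/E$. Consequently

$$
\frac{(\mathcal M+m)^2}{4}\le A\le\mathcal M^2,\qquad A'\ge\frac{2A}{\mathcal M+m}\ge\frac{\mathcal M}2 .\tag{11}
$$

From Eq. (7),

$$
qy\le\beta M^2,\qquad q|y'|=2\mathcal M(y-1)^2\le2\beta^2\mathcal M,\qquad \left|\frac{d\ln\chi}{dy}\right|\le\frac{2\beta}{1-\beta^2}.\tag{12}
$$

Three properties follow.

(a) *$R$ increases with $g$.* Equations (11) and (12), with $q=\beta M^2/(1+\beta)$, give

$$
(\ln R)'\ge\frac{\mathcal M}{M^2}\left[\frac{1/2-2\beta^2}{1+\beta}-\frac{4\beta^2}{1-\beta}\right]>0 .
$$

(b) *$b$ increases with $g$.* We have

$$
(\ln b)'\ge\frac2{\mathcal M}-\frac{3\mathcal M}{E^2}+\frac{A'+qy'}{A+qy}.
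$$

The last term is positive, which settles the case $\mathcal M^2\le2E^2/3$. Otherwise $M^2<3\mathcal M^2/2$ and $m^2\le M^2/4<3\mathcal M^2/8$. The first two terms sum to at least $-1/\mathcal M$. The third exceeds $1/\mathcal M$, because

$$
\mathcal M(A'+qy')-(A+qy)\ge\frac{\mathcal M^2-m^2}4-\beta M^2-2\beta^2\mathcal M^2\ge\Big(\frac5{32}-\frac{3\beta}2-2\beta^2\Big)\mathcal M^2>0 .
$$

(c) *$R(p,1)$ decreases strictly with $p$.* The term $qy/\chi=q/[\zeta(2-\zeta y)]$ does not increase with $E$. For the other term, use $\varepsilon^2/E^2=1-(M^2-\sigma^2)/E^2$ and $dy/dE^2=-qy^2/E^4$:

$$
E^4\,\frac{d\ln(A/\chi)}{dE^2}\le-\frac{M^2-\sigma^2}2+\frac{2\beta^2M^2}{1-\beta}<0 .
$$

*Comparison.* Set $\nu=R(\Lambda,1)$. For $p>\Lambda$, properties (a) and (c) give $b-\nu c=c(R-\nu)\le0$, with equality only at $g=0$.

For $p<\Lambda$, write $b-\nu c=b(1-\nu/R)$. This is positive at $g=1$ by (c). Both factors increase with $g$ by (a) and (b), so $g=1$ is the unique maximum.

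The step function therefore maximizes $b-\nu c$ at each momentum. With Eq. (10),

$$
\int b=\int(b-\nu c)+\nu\int c<\int(b-\nu c)_{\rm NJL}+\nu\int c_{\rm NJL}=\int b_{\rm NJL}.
$$

Thus $U_g<U_{\rm NJL}$. Finally, $\mathcal M^*\le\sigma$ implies that $(\mu-\varepsilon)_+$ is at least as large as in the NJL model. This proves Eq. (8). ∎

Now choose $\sigma$ to be the NJL mass in the chirally restored phase. The condition $m\le\sigma$ holds whenever $m\le m_{\rm NJL}$, as in all fits of Ref. [6]. Near the transition it holds for every admissible $g$, since there $\sigma>q/M$ (Table I). Minimizing $\omega_g$ over the restored branch can only lower it further, so the pressure $P=-3\omega/\pi^2$ of restored matter obeys

$$
P_g(\mu)>P_{\rm NJL}(\mu).\tag{13}
$$

Restored matter thus overtakes the vacuum, or any prescribed hadronic equation of state, at a strictly lower chemical potential than in the NJL model. When the chiral transition starts from the vacuum, as in the $M=400$ MeV models of Ref. [6], this means

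$$
\mu_c[g]<\mu_c^{\rm NJL}.\tag{14}
$$

For $M=330$ MeV a dilute gas of constituent quarks precedes the transition. In that case the bound concerns the zero-pressure point of restored matter, which in the NJL model lies about 0.3 MeV below $\mu_c$. The expansion in Sec. III D includes the dilute phase.

### C. Pairing pattern and CSL gap

**Result 2.** *For every $r\in[0,1]$ and $T\ge0$, the functional (5) at fixed ${\rm Tr}\,\Delta^\dagger\Delta>0$ is minimized exactly by the matrices with $\Delta^\dagger\Delta\propto\mathbb 1$.*

This is an analogue of the Balian–Werthamer result for $p$-wave pairing [14]. In the present case the minimizing state has unequal gaps, so convexity in the squared gaps does not suffice. We use the characteristic polynomial instead.

Let $N=D^\dagger D$, $t={\rm Tr}\,N$ and $n_l=i\epsilon_{jkl}N_{jk}$; the vector $\mathbf n$ is real. We claim that

$$
\det(z+X^\dagger X)=\mathcal P(z)^2,\qquad \mathcal P(z)=z(z+t)^2-z\,\mathbf n^2+4\det N .\tag{15}
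$$

The matrix $X(1\otimes\sigma_2)$ is antisymmetric, so the eigenvalues of $X^\dagger X$ occur in pairs. The determinant is therefore the square of a cubic $z^3+e_1z^2+e_2z+e_3$.

With $Q_A=\sum_jD_{Aj}\sigma_j$, the color blocks of $X^\dagger X$ are $\delta_{bc}\sum_AQ_A^\dagger Q_A-Q_c^\dagger Q_b$. Moreover,

$$
\sum_AQ_A^\dagger Q_A=t+\mathbf n\cdot\boldsymbol\sigma,\qquad \sum_AQ_AQ_A^\dagger=t-\mathbf n\cdot\boldsymbol\sigma .
$$

It follows that ${\rm Tr}\,X^\dagger X=4t$ and ${\rm Tr}(X^\dagger X)^2=4(t^2+\mathbf n^2)$. Hence $e_1=2t$ and $e_2=t^2-\mathbf n^2$.

For a color matrix $V\in SL(3,\mathbb C)$, the map $X\to V^TXV$ preserves $\det X$ and sends $D$ to $V^{-1}D$. By homogeneity, $\det X$ is a constant times $(\det D)^2$. At $D=\mathbb 1$ the eigenvalues of $X=\mathbf J\cdot\boldsymbol\sigma$ are $1$ (four times) and $-2$ (twice), so the constant is 4. Thus $e_3=|\det X|=4\det N$, which proves (15).

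Now write $g_F^2\Delta^\dagger\Delta=\bar\Delta^2B$ with ${\rm Tr}\,B=3$, and measure energies in units of $\bar\Delta$. The quantity $x=\hat p^TB\hat p$ lies in $[0,3]$ and has average 1. Equation (4) gives

$$
t=3-(1-r^2)x,\qquad\det N=r^2\det B .
$$

For CSL, $B=\mathbb 1$, so $t=t_0\equiv2+r^2$ and $\mathcal P=\mathcal P_0\equiv z(z+t_0)^2+4r^2$. For $z>0$ define

$$
Y=\frac{t-t_0}{z+t_0},\qquad\rho=\frac{z(z+t_0)^2}{\mathcal P_0}\in(0,1].
$$

Then $\langle Y\rangle=0$, $Y>-1$ and $|Y|\le|x-1|/2$. Hadamard's inequality, in an orthonormal basis containing $\hat p$, yields

$$
\det B\le\frac{x(3-x)^2}4=1-\frac{(x-1)^2(4-x)}4\le1-Y^2 .\tag{16}
$$

Dropping $-z\mathbf n^2$ from (15), we find

$$
\frac{\mathcal P}{\mathcal P_0}\le\rho(1+Y)^2+(1-\rho)(1-Y^2)=(1+\rho Y)^2-(1-\rho)^2Y^2 .
$$

Therefore

$$
\big\langle\ln(\mathcal P/\mathcal P_0)\big\rangle\le2\langle\ln(1+\rho Y)\rangle\le2\rho\langle Y\rangle=0 .\tag{17}
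$$

This holds for each $z$, so CSL minimizes (5) at every temperature.

Equality requires $Y=0$ and $\mathbf n=0$ in all directions. If $r>0$, it also requires $\det B=1$, which together with ${\rm Tr}\,B=3$ forces $B=\mathbb 1$. If $r=0$, then $Y=0$ gives ${\rm Re}\,B=\mathbb 1$, and $\mathbf n=0$ gives ${\rm Im}\,B=0$. ∎

### D. Quasiparticle excitation spectrum and scaling laws

The squared CSL gaps are $a_k\bar\Delta^2$, where $\mathcal P_0(-a_k)=0$:

$$
a_1=r^2,\qquad a_{3,5}=\tfrac14\big(\sqrt{8+r^2}\pm r\big)^2 .
$$

These agree with the spectrum of Ref. [5] at the Fermi surface, and $E_{1,\min}=r\bar\Delta$. Away from that surface, the dispersion laws of Refs. [5,6] give, for a CSL state of amplitude $\Delta_0$, the second-order shift $\delta\sum_kE_k=\Delta_0^2g^2\mathcal K$, with

$$
\mathcal K=\frac{3-p^2/(\varepsilon\mu)}{|\varepsilon-\mu|}+\frac{3+p^2/(\varepsilon\mu)}{\varepsilon+\mu}.
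$$

The gap equation at $T=0$ is consequently

$$
\frac{9\kappa}\eta=\int_{|\varepsilon-\mu|>\delta}dp\,p^2g^2\mathcal K+\frac{p_F^2g_F^2}{v_F}\sum_{k=1,3,5}a_k\ln\frac{2\delta}{\sqrt{a_k}\,\bar\Delta}.
$$

Define

$$
\mathcal N=\frac{2t_0p_F^2g_F^2}{v_F},\qquad \ln\bar a=\frac{\sum_ka_k\ln a_k}{4t_0},
$$

$$
\mathcal I=\lim_{\delta\to0}\Big[\int_{|\varepsilon-\mu|>\delta}dp\,p^2g^2\mathcal K+\mathcal N\ln\frac{2\delta}\mu\Big].
$$

The weighted logarithm $\ln\bar a$ is the usual one for phases with several gaps [4]. The solution is

$$
E_{1,\min}=\frac{\mathcal M^*(p_F)}{\bar a}\exp\left[-\frac{9\kappa/\eta-\mathcal I}{\mathcal N}\right].\tag{18}
$$

For the sharp cutoff the integral is elementary. With $\varepsilon_\Lambda=\sqrt{\Lambda^2+\sigma^2}$, Eq. (18) becomes

$$
\mathcal E(\mu,\sigma)=\frac{4\sigma p_F^2\sqrt{\Lambda^2-p_F^2}}{\bar a\mu\,(\Lambda\mu+p_F\varepsilon_\Lambda)}\exp\left[-1-\frac{9\kappa/\eta-W}{2t_0p_F\mu}\right],\tag{19}
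$$

$$
W=\frac{2p_F^3}{3\mu}+2(\Lambda\varepsilon_\Lambda-p_F\mu)+4\mu^2\ln\frac{\Lambda+\varepsilon_\Lambda}{p_F+\mu}.
$$

*Response to a narrow edge.* Use units $\Lambda=1$ and consider

$$
g(p)=h\big(\tau^{-1}\ln(p/\Lambda_\tau)\big),\qquad 0\le h\le1,\qquad\tau\to0 .
$$

We require $h(x)$ to vanish exponentially as $x\to\infty$, and $1-h$ and $h'$ to do so as $x\to-\infty$. The Lorentzians have $h=(1+e^x)^{-1}$ and $\tau=1/(2\alpha)$.

Inside the Fermi sea, $g$ equals 1 up to terms exponentially small in $1/\tau$. The same is true of $p_Fg'(p_F)/g_F$ compared with zero. This parameter, to which Ref. [6] related the linear behavior in Eq. (1), therefore contributes to no power of $1/\alpha$. The linear terms come from the edge at $p\simeq\Lambda$.

Let $F(p,g)$ be any integrand in Eqs. (6) or (9), or that of $\mathcal I$. Substituting $p=\Lambda_\tau e^{\tau x}$ shows that its integral changes by

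$$
F(1,1)\ln\Lambda_\tau+\tau\int dx\,\big[F(1,h)-F(1,1)\theta(-x)\big]+O(\tau^2).\tag{20}
$$

The $O(\tau)$ change of $m$ enters only at $O(\tau^2)$, because $F(p,0)=0$ and $F(p,1)$ is independent of $m$ at fixed $M$ and $\sigma$.

Keeping $f_\pi$ fixed means that (20) vanishes for the integrand

$$
\psi=\frac{p^2}{E^3}\left(\frac{2g\mathcal My}{I_1}-\frac{g^2y^2}{I_2}\right),
$$

with $I_{1,2}$ at their NJL values. Since $\psi(1,1)>0$, this determines $\ln\Lambda_\tau=O(\tau)$. The change (20) then becomes $\tau\int dx\,\{F\}(h(x))+O(\tau^2)$, where

$$
\{F\}(u)=F(1,u)-\lambda(u)F(1,1),\qquad\lambda(u)=\frac{\psi(1,u)}{\psi(1,1)} .\tag{21}
$$

Suppose the NJL transition is of first order, between nondegenerate minima $\sigma_-$ (below $\mu_c$) and $\sigma_+$ (above). Let $p_\pm$ be their Fermi momenta, with $p_-=0$ for the vacuum, and put $\mathcal U(\sigma)=d^2b/2$.

We vary the conditions $\omega(\sigma_+)=\omega(\sigma_-)$ and $\partial_\sigma\omega(\sigma_+)=0$, using $\partial_\mu\omega=-p_F^3/3$ and $\partial_\sigma\partial_\mu\omega=\sigma p_F$. The shifts of $\mu_c$ and $\sigma_+$ then have the kernels

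$$
k_\mu=3\,\frac{\{\mathcal U(\sigma_+)\}-\{\mathcal U(\sigma_-)\}}{p_+^3-p_-^3},\qquad 
k_\sigma=-\frac{\{\partial_\sigma\mathcal U(\sigma_+)\}+\sigma_+p_+k_\mu}{\partial_\sigma^2\omega},\tag{22}
$$

$$
\partial_\sigma^2\omega=\frac{\kappa m}{\sigma_+}+\sigma_+^2\Big[\ln\frac{1+\varepsilon_\Lambda}{p_++\mu_c}-\frac1{\varepsilon_\Lambda}\Big].
$$

Varying the logarithm of Eq. (18) gives

$$
k_E=k_0+k_\mu\,\partial_\mu\ln\mathcal E+k_\sigma\,\partial_\sigma\ln\mathcal E,\qquad 
k_0=\frac1{\mathcal N}\Big\{p^2g^2\Big(\mathcal K-\frac{9y}{\eta E}\Big)\Big\}.\tag{23}
$$

All coefficients refer to the NJL transition point, and the kernels are elementary functions of $u$ that do not depend on the profile. We have thus derived the following law.

**Result 3.** *For every such profile $h$,*

$$
\mu_c-\mu_c^{\rm NJL}=\tau\!\int\! dx\,k_\mu(h(x))+O(\tau^2),\qquad 
\ln\frac{E_{1,\min}}{E^{\rm NJL}_{1,\min}}=\tau\!\int\! dx\,k_E(h(x))+O(\tau^2).\tag{24}
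$$

*In particular, the Lorentzian slopes at $1/\alpha=0$ are*

$$
\xi'=-\frac1{2\mu_c^{\rm NJL}}\int_0^1\frac{k_\mu(u)\,du}{u(1-u)},\qquad 
\xi=-\frac12\int_0^1\frac{k_E(u)\,du}{u(1-u)} .\tag{25}
$$

*Evaluation.* The NJL parameters $(\Lambda/{\rm MeV},\,G\Lambda^2,\,m/{\rm MeV})$ are $(629.54,\,2.17576,\,5.277)$ for $M=330$ MeV and $(587.92,\,2.44178,\,5.582)$ for $M=400$ MeV, with $m_\pi=135$ MeV [8]. We use the Fierz value $\eta=3/8$ [5]. Reference [6] prints the inverse ratio, but the size of its gaps corresponds to $3/8$.

Table I was evaluated by hand from the formulas above. For Eq. (25) we used the two-point Gauss rule

$$
\int_0^1\frac{k\,du}{u(1-u)}\simeq3\,[k(u_1)+k(u_2)],\qquad u_{1,2}=\frac12\mp\frac1{2\sqrt3}.
$$

**Table I.** NJL transition point and response coefficients. Entries without units are in units $\Lambda=1$. The last digit is uncertain.

| | $M=330$ MeV | $M=400$ MeV |
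|---|---|---|
| $\mu_c$ [MeV] | 343.2 | 382.4 |
| $\sigma_-,\ \sigma_+$ [MeV] | 318, 86.5 | 400, 39.9 |
| $E_{1,\min}$ [MeV] | 0.13 | 0.48 |
| $\partial_\mu\ln\mathcal E,\ \partial_\sigma\ln\mathcal E$ | 19.4, 7.0 | 8.40, 14.8 |
| $\lambda(u_1),\ \lambda(u_2)$ | 0.0704, 0.7113 | 0.0843, 0.7567 |
| $k_\mu(u_1),\ k_\mu(u_2)$ | −0.0093, −0.0388 | −0.0160, −0.0609 |
| $k_\sigma(u_1),\ k_\sigma(u_2)$ | −0.020, −0.083 | −0.0058, −0.0214 |
| $k_0(u_1),\ k_0(u_2)$ | 0.245, 0.707 | 0.202, 0.559 |
| $\xi'$ from Eq. (25) | 0.13 | 0.18 |
| $\xi'$ fitted in Ref. [6] | 0.13 | 0.17 |
| $\xi$ from Eq. (25) | 1.05 | 0.43 |
| $\xi$ fitted in Ref. [6] | 1.8 | 1.6 |

The slopes of $\mu_c$ agree with the fits without any adjustment. The initial slopes of the gap are considerably smaller than the fitted ones, which therefore describe an average over the range down to $\alpha=2$. Strong curvature is to be expected. For $M=330$ MeV, the ratio $G/G_{\rm NJL}$ is 1.02 at $\alpha=10$ but 0.95 at $\alpha=2$ [8], and $1/G$ appears in the exponent of Eq. (18).

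The direct term $k_0$ is positive in Table I. At fixed $\mu$ and $\sigma$, a slight Lorentzian smoothing thus strengthens the pairing. The gap at the onset falls because $\mu_c$ and the quark mass both decrease.

This balance can be reversed. As $u\to0$, the integrands in braces in Eqs. (22) and (23) are $O(u^2)$, whereas $\lambda(u)$ is positive and linear in $u$ for $m>0$. Hence $\{F\}/\lambda\to-F(1,1)$. The three terms of Eq. (23) then give, without any quadrature,

$$
\lim_{u\to0}\frac{k_E}{\lambda}\simeq
\begin{cases}13.3-2.9-2.9=7.5,&M=330\ {\rm MeV},\\ 7.75-1.78-2.30\simeq3.7,&M=400\ {\rm MeV}.\end{cases}\tag{26}
$$

Take a step followed by a low shoulder: $h=1$ for $x<0$, $h=u$ for $0<x<1$, and $h=0$ for $x>1$. For small $u$ and sufficiently small $\tau$, Eqs. (24) and (26) show that this monotonic form factor has a *larger* $E_{1,\min}$ at its onset than the NJL model.

## IV. Conclusion

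We have determined which effects of nonlocality on the CSL phase are independent of the form factor. The earlier onset of chirally restored matter holds for every admissible form factor, because the sharp cutoff uniquely minimizes the pressure at fixed $M$, $m_\pi$ and $f_\pi$. The NJL model thus provides a lower bound on the quark matter pressure for this whole class of hybrid star models.

The CSL pattern is equally general. For weak pairing it is the unique minimum, up to symmetries, among all spin-one order parameters of the model, for every quark mass and down to zero temperature.

The reduction of the smallest gap does depend on the shape of the cutoff. Equation (24) gives the linear response for any shape. It accounts for the Lorentzian slopes of $\mu_c$, yields initial gap slopes of about 1.05 and 0.43 where the fits gave 1.8 and 1.6, and changes sign for a low shoulder. For cooling studies with other form factors, Eq. (18) should be used in place of Eq. (1).

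These statements concern homogeneous mean fields and the instantaneous separable interaction of Eq. (2). They do not cover the additional Dirac structures that gluon exchange can generate [15,16].
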